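\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Belief identification with unknown stakes\\ and unknown reference classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When utility depends on the state, betting behavior confounds beliefs with tastes. The proxy method separates them, provided that the analyst can point to a variable whose distribution is known and which is conditionally irrelevant to the agent's utility. We prove that neither piece of knowledge is needed when the agent faces many comparable cases. Her utility may be any continuous function of the outcomes of all the cases, and she need not maximize expected utility. If she regards no case as unique, and does not rule out that the outcomes are close to pure noise, then her choices among acts identify her entire belief. The analyst does not have to know which cases she considers alike. For exactly symmetric beliefs we give a necessary and sufficient condition for identification under expected utility. With private reference classes, it says that the agent is never certain of a nontrivial odds ratio between two classes. We also axiomatize the identified preferences, which yields a definition of subjective probability without state independence, and we prove a version for finitely many cases.
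\end{abstract}

\section{Introduction}

\subsection{Problem statement}

A person may pay a high price for a bet because she expects to win it, or because the prize is worth a lot to her in the event that she wins. Under subjective expected utility (SEU), her choices reveal only the product of these two magnitudes. Savage (1954) and Anscombe and Aumann (1963) obtain a unique probability by taking utility to be the same in every state. This convention is least credible for the events that matter most, such as illness, unemployment, or the failure of one's business.

Tsakas (2022, 2023) moves the convention to a place where it is easier to defend. The analyst finds a \emph{proxy}, that is, a variable which is sufficiently correlated with the state, whose distribution is known, and in which the agent has no stakes once the state is given. Bets on the proxy then reveal beliefs about the state. However, the analyst must know part of the agent's belief and part of her utility in advance. As Tsakas stresses, choices cannot verify either. This leaves a basic question:
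\begin{quote}
\emph{Can choices among acts identify beliefs, if the analyst knows none of the agent's probabilities and cannot name any variable that is irrelevant to her utility?}
\end{quote}

\subsection{Our contribution}

We give a positive answer in the setting of de Finetti (1937, 1938), where a state lists the outcomes of many cases. The idea is that evidence and stakes shift betting odds in different ways. The weight of a piece of evidence depends on how well similar evidence performs in other cases. The weight of a stake does not.

Consider a variant of Aumann's example, which Tsakas also uses. A woman bets on her husband's recovery at odds of nine to one. She has seen the result of his prognostic test, and we have not. In fact the result is bad. She thinks that with probability $1/2$ the test is useless, in which case every patient recovers with chance $1/2$. Otherwise the chance is $3/4$ after a good result and $1/4$ after a bad one. Given these chances, patients are independent. Her probability of his recovery is therefore $3/8$. Her odds are so high because she values a prize fifteen times more if he recovers. We know none of these numbers.

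Now bring in two strangers, one with each test result. For each stranger, compare a bet on ``the husband recovers and this stranger does not'' with a bet on the reverse, holding fixed the outcome of the remaining patient. The ratios of the values of the two bets are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
 & \multicolumn{2}{c}{remaining patient}\\
husband compared with & recovers & does not recover\\
\hline
first stranger & $135/17$ & $33/7$\\
second stranger & $15$ & $15$\\
\hline
\end{tabular}
\end{center}
The first ratio moves, because the remaining patient is informative about the quality of the test. So the husband must share his result with the second stranger, and the ratio of $15$ reflects stakes alone. Dividing it out turns odds of $9$ into odds of $3/5$. We have recovered her private information, her utility and her belief.

In this example we knew that she does not care about the strangers, and that one of them resembles her husband. Our main result (Theorem~\ref{T:main}) needs neither fact. The agent may have stakes in every case, as long as her utility is continuous in the product topology. She may rank distributions of utility by any continuous and strictly monotone criterion. We ask two things of her belief. First, no case is unique: there are ways of relabeling the cases, unknown to us, which move any given cases far away and leave her belief almost unchanged. Second, she is open-minded: she does not exclude that the outcomes are nearly pure noise. Then her belief is identified. These conditions allow any full-support belief about any finite set of cases of interest, and the second one can be read off her preferences.

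Three further results complete the picture. Theorem~\ref{T:exact} determines exactly which symmetric beliefs are identified under SEU. When the agent sorts the cases into reference classes, the only obstacle is certainty about the exact strength of her evidence (Corollary~\ref{C:classes}). Theorem~\ref{T:axioms} gives necessary and sufficient conditions on betting odds for an identified representation to exist. The reference classes are derived from the preference, along with the probability and the marginal utilities. Theorem~\ref{T:finite} gives exact identification from finitely many cases.

Our method does not replace proxies for events that have no comparable cases, and it does not cover ambiguity. Section~\ref{S:limits} explains what has to be assumed and why.

\subsection{Literature review}

The impossibility of separating probability from state-dependent utility is discussed by Rubin (1987), Kadane and Winkler (1988), and Schervish, Seidenfeld and Kadane (1990). Existing remedies fall into four groups.

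The first group enriches the data, with hypothetical lotteries over states (Karni, Schmeidler and Vind, 1983), actions that affect the state (Dr\`eze, 1987; Karni, 2011), or stochastic choice under different information (Lu, 2019). The second keeps ordinary bets and supplies outside knowledge, about the bounds of utility (Karni, 1999) or about a proxy (Tsakas, 2022, 2023). The last two papers are the closest to ours, and our example owes much to their use of evidence with stochastic reliability. There, the analyst provides the evidence and announces the probability that it is reliable. Here, both are private.

The third group exploits attitudes towards ambiguity (Hill, 2019; Mononen, working paper), and so does not help with an SEU agent. The fourth is found in asset pricing. Ross (2015) recovers a Markov transition matrix from state prices when marginal utility is a function of the current state; see Borovi\v{c}ka, Hansen and Scheinkman (2016) for the limits of this approach. He too relies on an invariance, but it is one that the analyst knows.

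Symmetry has long served as a foundation for subjective probability (de Finetti, 1937, 1938; Chew and Sagi, 2006). In that work, two events are treated as symmetric when the agent is indifferent between betting on one or the other, which is precisely what fails when she has stakes. To our knowledge, it has not been shown before that an unknown symmetry can be recovered, together with the belief, in the presence of unknown stakes. Our class of risk attitudes is that of Machina and Schmeidler (1992), applied to state-dependent utilities. Theorem~\ref{T:axioms}(b) is related to a result of Nessonov (2018), who shows that a nonsingular action of the full symmetric group has an equivalent invariant measure, possibly infinite. We need a continuous density, and we use a different argument.

\subsection{Structure of the paper}

Section~\ref{S:problem} sets up the model. Section~\ref{S:main} contains the identification and representation theorems. Section~\ref{S:applications} draws two consequences, and Section~\ref{S:practice} treats finite data and the limits of the method. The proofs are in Appendix~\ref{S:proofs}, except that of the representation theorem, which is in Appendix~\ref{S:foundations}.

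\section{The identification problem}\label{S:problem}

\subsection{The model}

There are countably many \emph{cases} $i\in\N=\{1,2,\dots\}$, such as patients, students or loans. Each has an outcome in a finite set $S$ with $|S|\geq2$. The state space $\Omega=S^{\N}$ carries the product topology, and events are Borel sets. An \emph{$n$-cylinder} is an event that specifies the outcomes of the first $n$ cases. A \emph{belief} is a countably additive, atomless probability measure on $\Omega$ that gives positive probability to every cylinder. An \emph{act} is a Borel function $f:\Omega\to Q$, where $Q=[0,1]$ is the set of payments. The analyst observes a preference $\succeq$ over acts.

\begin{definition}\textsc{(Model).}
A model is a triple $(\pi,u,V)$ in which
\begin{itemize}
\item $\pi$ is a belief;
\item $u:\Omega\times Q\to\mathbb{R}$ is continuous, and strictly increasing in the payment;
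\item $V$ is a real function of the probability distributions on a compact interval containing the range of $u$, which is weakly continuous and strictly increasing with respect to first-order stochastic dominance.
\end{itemize}
It \emph{represents} $\succeq$ if acts $f$ are ranked by applying $V$ to the distribution of $u(\omega,f(\omega))$ under $\pi$.
\end{definition}

Continuity of $u$ says that utility can be approximated by looking at a large enough finite number of cases. We do not know that number, and every case may matter. An \emph{SEU model} is one where $V$ is the mean. Rank-dependent utility with a continuous, strictly increasing weighting function is another admissible choice of $V$.

An SEU model is \emph{linear} if $u(\omega,q)=b(\omega)+w(\omega)q$, as happens when $q$ is the probability of receiving a fixed prize. Acts are then ranked by $\int f\,d\nu$, where the probability measure
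\[
\nu\propto w\pi
\]
is called the agent's \emph{betting odds}. Here and below, $w\pi$ is the measure with density $w$ with respect to $\pi$.

\subsection{What choices reveal}

Call $\pi'$ a \emph{tilt} of $\pi$ if $\pi'=h\pi$ for a continuous function $h:\Omega\to(0,\infty)$.

\begin{lemma}\label{L:tilt}
If two models represent the same preference, their beliefs are tilts of one another. Conversely, if an SEU model with belief $\pi$ represents $\succeq$, then every belief that is a tilt of $\pi$ belongs to some SEU model that represents $\succeq$.
\end{lemma}

The second statement is the classical identification problem. Continuity alone does nothing to ease it, since a tilt can produce any full-support distribution on the first $n$ cases. The first statement says that allowing for unknown, possibly non-smooth, attitudes towards risk makes the problem no worse.

\section{Belief identification by reference classes}\label{S:main}

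\subsection{Comparable cases}

A \emph{relabeling} is a permutation $g$ of $\N$. It moves the outcome of case $i$ to case $g(i)$, so that $(g\omega)_{g(i)}=\omega_i$. Write $\pi_g(F):=\pi(gF)$, and call $g$ a \emph{symmetry} of $\pi$ if $\pi_g=\pi$. Let $\|\pi-\pi'\|:=\sup_F|\pi(F)-\pi'(F)|$.

\begin{definition}\textsc{(No case is unique).}
A belief $\pi$ is \emph{homogeneous} if its symmetries carry each case to infinitely many others. It is \emph{nearly homogeneous} if for all $n,m\in\N$ and $\delta>0$ there is a relabeling $g$ such that $g(1),\dots,g(n)>m$ and $\|\pi_g-\pi\|\leq\delta$.
\end{definition}

Homogeneous beliefs are nearly homogeneous (Lemma~\ref{L:Neumann}). Neither condition says that all cases are alike, or tells the analyst which ones are.

For $\eta\in(0,1)$, call a probability measure $P$ on $\Omega$ an \emph{$\eta$-noise} if there is a full-support $p\in\Delta(S)$ such that, for every case $i$, outcome $s$ and history,
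\[
(1-\eta)p(s)\leq P(\omega_i=s\mid\omega_1,\dots,\omega_{i-1})\leq(1+\eta)p(s).
\]

\begin{definition}\textsc{(Open-mindedness).}
A belief $\pi$ is \emph{open-minded} if for every $\eta\in(0,1)$ some $\eta$-noise is not singular with respect to $\pi$.
\end{definition}

This condition depends only on the null events of $\pi$, which the preference reveals. It holds as soon as the agent puts any positive weight on the outcomes being i.i.d.\ with full support. It also holds under the usual diffuse priors, as the next examples show. In each of them, we obtain an $\eta$-noise by conditioning on a small neighborhood of the indicated parameter.

\begin{example}\label{EX:classes}\textsc{(Private reference classes).}
The agent partitions the cases into infinite classes, using whatever she knows about them. She has a prior over chances $\theta_A\in\Delta(S)$, one for each class $A$. Given $\theta$, outcomes are independent, with distribution $\theta_A$ in class $A$. By de Finetti's theorem on partial exchangeability, these are exactly the beliefs that are invariant under permutations within classes. We call them \emph{reference-class beliefs}. They are homogeneous. With finitely many classes, they are open-minded if the support of the prior contains a point at which all classes have the same full-support chance.
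\end{example}

\begin{example}\textsc{(Private covariates).}
The agent privately observes a covariate $z_i\in[0,1]^d$ for each case, and the $z_i$ are dense in the cube. She has a prior over continuous functions $\theta$ from the cube to the interior of $\Delta(S)$. Given $\theta$, outcomes are independent with distributions $\theta(z_i)$; compare Campbell et al.\ (2023). No two cases need be exactly alike. Still, swapping the first $n$ cases with remote cases that have similar covariates shows that the belief is nearly homogeneous. It is open-minded if the support of the prior, in the uniform norm, contains a constant function.
\end{example}

\begin{example}\textsc{(Spatial dependence).}
The cases are plots of land along a line, listed in the order $0,1,-1,2,-2,\dots$. The agent thinks that harvests follow a stationary Markov chain, and has a full-support prior over positive transition matrices. Shifts along the line are symmetries, so her belief is homogeneous. Matrices with identical rows lie in the support of her prior, so it is also open-minded.
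\end{example}

The two conditions leave beliefs about finitely many cases free. Any full-support $\mu\in\Delta(S^n)$ is a proper mixture of the uniform distribution and some full-support $\mu_1$. With the same weights, mix the hypothesis that all outcomes are i.i.d.\ uniform and the hypothesis that consecutive blocks of $n$ cases are i.i.d.\ with distribution $\mu_1$. The result is homogeneous and open-minded, and its marginal on the first $n$ cases is $\mu$.

\subsection{Main identification result}

\begin{theorem}[Main identification result]\label{T:main}
Suppose that $\succeq$ is represented by a model whose belief $\pi$ is nearly homogeneous and open-minded. Then every model that represents $\succeq$ and has a nearly homogeneous belief has the belief $\pi$.
\end{theorem}

The competing model may have different stakes, a different attitude towards risk, and an entirely different view of which cases are alike. For instance, one model may come from the first example above and the other from the third. As a special case, every exchangeable belief is identified: the prior in de Finetti's theorem remains unique when utility depends continuously on the state.

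The proof has two parts. By Lemma~\ref{L:tilt}, the competing belief has the form $h\pi$ with $h$ continuous. We then consider the largest event on which remote cases behave approximately like a given noise. This event is determined by null sets, so the two models agree on it. Because it is the largest, it is almost preserved by the approximate symmetries of both beliefs, whatever these are. Conditional on it, both beliefs must therefore treat the first $n$ cases as noise too. This forces $h$ to take almost the same value on all $n$-cylinders.

\subsection{When identification fails}

Some agents are sure that their evidence is informative, and hence are not open-minded. Their beliefs may be identified nonetheless. For homogeneous beliefs we can say exactly when.

\begin{definition}\textsc{(Dogmatic belief).}
A relabeling $g$ \emph{has fixed odds} under $\pi$ if $\pi_g$ is a tilt of $\pi$. A belief is \emph{dogmatic} if some relabeling has fixed odds without being a symmetry.
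\end{definition}

Under fixed odds, the ratio $\pi(gF)/\pi(F)$ is almost determined once $F$ specifies enough outcomes, no matter what else $F$ says about the remaining cases. A dogmatic agent thus distinguishes two arrangements of the outcomes by a factor that no long-run data could revise.

\begin{theorem}\label{T:exact}
Suppose that $\succeq$ is represented by a model with a homogeneous belief $\pi$.
\begin{itemize}
\item[(a)] If $\pi$ is not dogmatic, every model that represents $\succeq$ and has a homogeneous belief has the belief $\pi$.
\item[(b)] If $\pi$ is dogmatic and the model is SEU, then $\succeq$ is also represented by an SEU model with a different homogeneous belief.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:classes}
Consider an SEU agent with a reference-class belief whose chances $\theta_A$ almost surely have full support. Her belief fails to be identified among homogeneous beliefs if and only if there are two classes $A,B$ and a non-constant, non-random $r:S\to(0,\infty)$ such that, almost surely,
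\begin{equation}\label{EQ:odds}
\theta_B(s)=\frac{r(s)\theta_A(s)}{\sum_{t\in S}r(t)\theta_A(t)}\quad\text{for all }s\in S.
\end{equation}
\end{corollary}

Equation (\ref{EQ:odds}) describes a test whose likelihood ratios the agent knows for certain. Such evidence cannot be told apart from a stake. Any doubt about its strength, however small, is enough to separate the two.

\subsection{Definition of subjective probability}

We now start from behavior alone. Suppose that acts are ranked by $\int f\,d\nu$, where the betting odds $\nu$ are atomless and have full support. Let $\Gamma$ be the group of relabelings that have fixed odds under $\nu$. It is determined by the rates $\nu(gF)/\nu(F)$ at which the agent exchanges a bet for its relabeled version. Consider the following axioms.
\begin{itemize}
\item[$(A_1)$] \textsc{Comparability:} $\Gamma$ carries each case to infinitely many others.
\item[$(A_2)$] \textsc{Consistency:} For every $\varepsilon>0$ there is an $n$ such that $|\nu(gF)-\nu(F)|\leq\varepsilon\nu(F)$ whenever $g\in\Gamma$ and the events $F$ and $gF$ lie in the same $n$-cylinder.
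\end{itemize}
Call two cases \emph{peers} if they coincide or if their transposition belongs to $\Gamma$. This is an equivalence relation. Our second pair of axioms does not require any exchange rate to be close to one.
\begin{itemize}
\item[$(B_1)$] \textsc{Peers:} Every case has infinitely many peers.
\item[$(B_2)$] \textsc{Rearrangement:} Every relabeling that sends each case to a peer belongs to $\Gamma$.
\end{itemize}

\begin{theorem}\label{T:axioms}
\begin{itemize}
\item[(a)] $(A_1)$ and $(A_2)$ hold if and only if $\succeq$ is represented by a linear model whose belief is homogeneous and not dogmatic.
\item[(b)] $(B_1)$ and $(B_2)$ hold if and only if $\succeq$ is represented by a linear model with a reference-class belief that is not dogmatic.
\end{itemize}
In both cases the belief is unique, and $\Gamma$ is its group of symmetries. It is given by $\pi\propto\nu/w$, where $w$ is the positive continuous solution, unique up to scale, of
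\begin{equation}\label{EQ:recovery}
\frac{w(g\omega)}{w(\omega)}=\frac{d\nu_g}{d\nu}(\omega)\quad\text{for all }g\in\Gamma.
\end{equation}
\end{theorem}

Thus a probability is defined from preferences over acts, even though the agent is in general not indifferent between bets on equally likely events.

\section{Applications}\label{S:applications}

\subsection{Private information and the value of money}

In a linear model, identifying $\pi$ also identifies $w$ up to scale. We learn how much more a prize is worth to the agent in one state than in another. We also learn which cases she treats as exchangeable. For example, her demand for insurance can be decomposed into a part due to what she privately knows about her risk, and a part due to the value of money after a loss. No data on realized losses are used, and her belief need not be correct.

\subsection{Belief updating}

Suppose that the agent later receives news which leaves her utility unchanged, and that her new betting odds are $\nu^+$. Her new belief is then proportional to $\nu^+/w$, whatever rule she used to revise it. Hence one can measure whether she overreacts to good news without first estimating a model of updating. This applies to biases that arise after $w$ has been measured. If she starts out with an optimism that tilts an otherwise identified belief, we will attribute it to her utility.

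\section{Belief identification in practice}\label{S:practice}

\subsection{Finitely many cases}

Suppose now that there are $N$ cases and that the model is linear. A strictly proper scoring rule, paid in probabilities of the prize, elicits $\nu\in\Delta(S^N)$. Fix $k\geq1$. A \emph{$k$-model} consists of a positive weight $w$ that depends on at most $k$ cases, and a full-support $\pi\in\Delta(S^N)$ that is invariant under permutations within the classes of some partition, each class having at least $2k+1$ members. The analyst knows $k$, but knows neither the partition nor the cases that matter.

Call $\pi$ \emph{responsive} if, for every transposition $\tau$ of two cases, the ratio $\pi(\tau\omega)/\pi(\omega)$ either is identically one or depends on the outcome of some third case. This is the pattern displayed in the table of the introduction.

\begin{theorem}\label{T:finite}
If two $k$-models have the same betting odds and one of their beliefs is responsive, then their beliefs coincide. For every admissible partition, Lebesgue-almost all invariant beliefs are responsive. The first statement becomes false if classes of size $2k$ are allowed.
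\end{theorem}

\subsection{What must be assumed}\label{S:limits}

By Lemma~\ref{L:tilt}, no method can identify the actual belief of an SEU agent without maintaining some assumption. Ours are that no case is unique and that utility is continuous. Choices can refute them, but cannot prove them. What distinguishes them from the assumptions behind a proxy is that they refer to no particular variable and to no numerical probability.

Neither can be dropped. Without a restriction on beliefs, every tilt is possible. Without continuity, take an exchangeable belief with a non-degenerate prior, and a bounded function $h\geq1$ of the limiting frequencies that is not almost surely constant. Multiplying the belief by $h$ and dividing the utility by $h$ gives, after normalization, another exchangeable belief with the same SEU preference. Our results are therefore suited to an agent who cares about particular patients, or about many of them. They do not apply to one whose stakes lie in the limiting cure rate itself.

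\appendix

\section{Proofs}\label{S:proofs}

We repeatedly use the identity $(h\pi)_g=(h\circ g)\pi_g$. It shows that a belief and its tilts have the same relabelings with fixed odds. Since beliefs have full support, continuous functions that agree almost everywhere agree everywhere.

\begin{proof}[\textup{\textbf{Proof of Lemma \ref{L:tilt}}}]
For the second statement, pair the belief $h\pi$ with the utility $u/h$.

For the first, let $(\pi,u,V)$ and $(\pi',u',V')$ represent $\succeq$. In either model, $F$ is null exactly when the act $\mathbf 1_F$ is indifferent to the act $0$. Hence $\pi'$ has a positive density $\rho$ with respect to $\pi$. We claim that for every $\lambda>1$ there is an $n$ such that $\operatorname{ess\,sup}\rho\leq\lambda\operatorname{ess\,inf}\rho$ on each $n$-cylinder. Given the claim, the logarithms of the averages of $\rho$ over $n$-cylinders converge uniformly to a continuous version of $\log\rho$, as required.

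Suppose that the claim fails for $\lambda$. For every $n$ there are an $n$-cylinder $C_n$ and a number $t_n>0$ such that both $\{\rho<t_n\}$ and $\{\rho>\lambda t_n\}$ meet $C_n$ in a non-null set. As $\pi'$ is atomless, these two intersections have subsets $A_n$ and $B_n$, respectively, with
\[
\pi'(A_n)=\pi'(B_n)>0,\qquad\text{and hence}\qquad\pi(A_n)\geq\lambda\pi(B_n).
\]
Put $m_n:=\pi(A_n\cup B_n)$. Along a subsequence, the sets $C_n$ converge to a state $\omega^*$ and $\pi(A_n)/m_n\to a>1/2$. Since $\pi$ is atomless, $m_n\to0$.

Let $q_0=1/3$, $q_1=2/3$ and $x_\ell=u(\omega^*,q_\ell)$. Let $J=[u(\omega^*,1/4),u(\omega^*,3/4)]$, and fix a cylinder $C\ni\omega^*$ such that $J\subseteq u(\omega,Q)$ for all $\omega\in C$. For $\omega$ near $\omega^*$, define $q_\ell(\omega)$ by
\[
u'(\omega,q_\ell(\omega))=u'(\omega^*,q_\ell),\qquad \ell=0,1.
\]
These functions are continuous, and $u(\omega,q_\ell(\omega))\to x_\ell$ as $\omega\to\omega^*$.

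For large $n$, consider the scheme that pays $q_1(\cdot)$ on $A_n$ and $q_0(\cdot)$ on $B_n$, and the scheme that does the reverse. They induce the same distribution of $u'$ under $\pi'$. So they are indifferent under any common completion outside $A_n\cup B_n$. Let $\alpha_n$ and $\beta_n$ be the distributions of $u$ that they induce under the restriction of $\pi$ to $A_n\cup B_n$. These are measures on $J$ of mass $m_n$, and
\[
\alpha_n/m_n\to\alpha:=a\delta_{x_1}+(1-a)\delta_{x_0},\qquad
\beta_n/m_n\to\beta:=a\delta_{x_0}+(1-a)\delta_{x_1}.
\]

Pay $0$ outside $C$, and let $R_0$ be the resulting distribution of $u$ on that event. On $C\setminus(A_n\cup B_n)$ we can induce any measure $R$ on $J$ of mass $\pi(C)-m_n$. Indeed, by atomlessness some Borel function $Y$ has distribution $R$ there, and we pay the $q$ that solves $u(\omega,q)=Y(\omega)$. Therefore
\[
V(R_0+R+\alpha_n)=V(R_0+R+\beta_n)\quad\text{for every such }R.
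\]
Let $M_n=\lfloor\pi(C)/m_n\rfloor$ and $r_n=\pi(C)-M_nm_n$. Apply the last equality to $R=j\alpha_n+(M_n-1-j)\beta_n+r_n\delta_{x_0}$ for $j=0,\dots,M_n-1$. Chaining the results gives
\[
V(R_0+M_n\alpha_n+r_n\delta_{x_0})=V(R_0+M_n\beta_n+r_n\delta_{x_0}).
\]
In the limit, $V(R_0+\pi(C)\alpha)=V(R_0+\pi(C)\beta)$. As $a>1/2$ and $x_1>x_0$, this contradicts the strict monotonicity of $V$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:main}}}]
By Lemma~\ref{L:tilt}, the competing belief is $\pi'=h\pi$ with $h$ positive and continuous. Fix $\varepsilon\in(0,1)$. Choose $n$ such that $\max h/\min h\leq1+\varepsilon$ on each $n$-cylinder. Choose $\eta$ with $(1+\eta)^n\leq1+\varepsilon$, so that also $(1-\eta)^n\geq1-\varepsilon$. Take an $\eta$-noise $P$ that is not singular with respect to $\pi$, and let $p$ be the associated element of $\Delta(S)$.

For $x\in S^n$, put $p(x)=\prod_ip(x_i)$ and let $C_x$ be the corresponding $n$-cylinder. For a tuple $j=(j_1,\dots,j_n)$ of distinct cases, let $[j,x]$ be the event that $\omega_{j_i}=x_i$ for all $i\leq n$. Given a finite measure $\lambda$, call an event $E$ \emph{noisy for $\lambda$} if, for all events $F\subseteq E$ and all $x\in S^n$,
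\begin{equation}\label{EQ:noisy}
\lim_{m\to\infty}\ \sup_{j_1,\dots,j_n>m}\bigl|\lambda(F\cap[j,x])-p(x)\lambda(F)\bigr|\leq\varepsilon p(x)\lambda(F).
\end{equation}

\smallskip\noindent\textsc{Step 1: The largest noisy event.} Subsets of noisy events are noisy, and so are null events. Finite disjoint unions of noisy events are noisy by the triangle inequality. So are countable unions, since all but finitely many of the disjoint pieces have arbitrarily small total mass. Taking a union that attains the supremum of the masses of noisy events, we obtain a largest noisy event $E(\lambda)$, unique up to $\lambda$-null sets.

Suppose that $E$ is noisy for $\lambda$, and that a finite measure $\lambda'$ is absolutely continuous with respect to $\lambda$ on $E$. Then $E$ is noisy for $\lambda'$. To see this, fix $F\subseteq E$ and approximate the density of $\lambda'$ on $F$, in $L^1(\lambda)$, by nonnegative simple functions supported in $F$. Inequality (\ref{EQ:noisy}) is preserved under nonnegative linear combinations, and the approximation error is uniform in $j$. It follows that
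\begin{equation}\label{EQ:agree}
\text{if $\lambda$ and $\lambda'$ are equivalent on $D$, then }E(\lambda)\cap D=E(\lambda')\cap D\text{ up to null sets.}
\end{equation}
Finally, $g[j,x]=[g(j),x]$, and both $g$ and $g^{-1}$ send remote tuples to remote tuples. Hence
\begin{equation}\label{EQ:equivariant}
E(\lambda_g)=g^{-1}E(\lambda)\quad\text{for every relabeling }g.
\end{equation}

\smallskip\noindent\textsc{Step 2: It is non-null and common to both beliefs.} Let $F$ depend on the first $m$ cases, and let $j_1,\dots,j_n>m$. Iterated conditioning shows that $P(F\cap[j,x])$ lies between $(1-\eta)^np(x)P(F)$ and $(1+\eta)^np(x)P(F)$. Every event can be approximated in $P$-measure by such $F$, so $\Omega$ is noisy for $P$. Since $P$ and $\pi$ are not mutually singular, they are equivalent on some non-null event. By (\ref{EQ:agree}), the event $E:=E(\pi)$ is non-null. Again by (\ref{EQ:agree}), $E(\pi')=E$.

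\smallskip\noindent\textsc{Step 3: On $E$, the first $n$ cases look like noise.} Given $m$ and $\delta$, choose $g$ with $g(1),\dots,g(n)>m$ and $\|\pi_g-\pi\|\leq\delta$. Let $D$ be the set on which $\pi$ and $\pi_g$ both have positive density with respect to their sum. They are equivalent on $D$, and $\pi_g(\Omega\setminus D)\leq\delta$. By (\ref{EQ:agree}) and (\ref{EQ:equivariant}), the events $E$ and $g^{-1}E$ agree on $D$ up to null sets. Therefore
\[
\bigl|\pi(E\cap gC_x)-\pi(E\cap C_x)\bigr|=\bigl|\pi_g(g^{-1}E\cap C_x)-\pi(E\cap C_x)\bigr|\leq2\delta.
\]
Now $gC_x=[j,x]$ for $j=(g(1),\dots,g(n))$. Let $m\to\infty$ and $\delta\to0$, and apply (\ref{EQ:noisy}) with $F=E$. We obtain
\[
(1-\varepsilon)p(x)\leq\pi(C_x\mid E)\leq(1+\varepsilon)p(x)\quad\text{for all }x\in S^n.
\]
The same bounds hold for $\pi'$, by the same argument with its own relabelings.

\smallskip\noindent\textsc{Step 4: Conclusion.} The $\pi$-average of $h$ over $E\cap C_x$ is $\pi'(E\cap C_x)/\pi(E\cap C_x)$. By Step 3, it is within a factor $(1+\varepsilon)/(1-\varepsilon)$ of $\pi'(E)/\pi(E)$, which does not depend on $x$. Every value of $h$ on $C_x$ is within a factor $1+\varepsilon$ of this average. Thus
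\[
\frac{\max_\Omega h}{\min_\Omega h}\leq\frac{(1+\varepsilon)^4}{(1-\varepsilon)^2}.
\]
Since $\varepsilon$ was arbitrary, $h$ is constant and $\pi'=\pi$.
\end{proof}

Part (a) of the next lemma is the separation lemma of Neumann (1976).

\begin{lemma}\label{L:Neumann}
Let $G$ be a group of relabelings that carries each case to infinitely many others.
\begin{itemize}
\item[(a)] For all finite $I,I'\subset\N$ there is $g\in G$ with $g(I)\cap I'=\emptyset$.
\item[(b)] Some state has a dense $G$-orbit. Hence every continuous $G$-invariant function is constant.
\end{itemize}
\end{lemma}

\begin{proof}[\textup{\textbf{Proof of (b)}}]
For any cylinders $C$ and $C'$, part (a) gives $g\in G$ such that $gC$ and $C'$ restrict disjoint sets of cases, and therefore intersect. So $\bigcup_{g\in G}gC$ is open and dense for each of the countably many cylinders $C$. By Baire's theorem some state belongs to all these unions. Its orbit meets every cylinder.
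\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:exact}}}]
(a) By Lemma~\ref{L:tilt}, the competing belief is a tilt $h\pi$. Each of its symmetries $g$ satisfies $(h\circ g)\pi_g=h\pi$, and so has fixed odds under $\pi$. Since $\pi$ is not dogmatic, $\pi_g=\pi$, which gives $h\circ g=h$. By Lemma~\ref{L:Neumann}(b), $h$ is constant.

(b) Let $\pi_g\neq\pi$ be a tilt of $\pi$. If $\sigma$ is a symmetry of $\pi$, then $g^{-1}\sigma g$ is a symmetry of $\pi_g$. Hence $\pi_g$ is homogeneous, and the second part of Lemma~\ref{L:tilt} applies.
\end{proof}

\begin{lemma}\label{L:swap}
If a reference-class belief $\pi$ is dogmatic, some transposition has fixed odds without being a symmetry.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Let $\pi_g=h\pi$ with $h$ continuous and not constant. The belief $\pi_g$ also has infinite reference classes. By Lemma~\ref{L:Neumann}(b), some transposition $\tau$ within one of these classes satisfies $h\circ\tau\neq h$. Since $(h\pi)_\tau=h\pi$, we get $\pi_\tau=\bigl(h/(h\circ\tau)\bigr)\pi\neq\pi$.
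\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{C:classes}}}]
By Theorem~\ref{T:exact} and Lemma~\ref{L:swap}, identification fails exactly when some transposition $\tau$ has a continuous density $d\pi_\tau/d\pi$ that is not identically one. Let $\tau$ swap $i\in A$ and $j\in B$. The chances are almost surely equal to the limiting frequencies, so they are functions of the state. On the event $F_{st}=\{\omega_i=s,\ \omega_j=t\}$, the density equals
\[
R_{st}(\theta)=\frac{\theta_A(t)\theta_B(s)}{\theta_A(s)\theta_B(t)}.
\]
Under (\ref{EQ:odds}) this is $r(s)/r(t)$, so the density is continuous and not identically one.

Conversely, suppose that the density has a continuous version $\kappa\not\equiv1$. For almost every $\theta$, we have $\kappa=R_{st}(\theta)$ on $F_{st}$ almost surely under the product measure given $\theta$. That measure has full support, so the equality holds everywhere on $F_{st}$. Hence $R_{st}$ is almost surely constant. Fixing $t$ and setting $r(s)=R_{st}$ gives (\ref{EQ:odds}), and $r$ is not constant because $\kappa\not\equiv1$.
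\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:finite}}}]
Let $w\pi\propto w'\pi'$, with $\pi$ responsive. The set $D$ of cases on which $h=\pi'/\pi\propto w/w'$ depends has at most $2k$ elements. Suppose that it contains some $i$. Choose $j\notin D$ in the $\pi'$-class of $i$, and let $\tau$ swap $i$ and $j$. Then
\[
R(\omega):=\frac{\pi(\tau\omega)}{\pi(\omega)}=\frac{h(\omega)}{h(\tau\omega)}.
\]
We have $R\not\equiv1$, because $h$ depends on $i$ and $h\circ\tau$ does not. So $i$ and $j$ lie in different $\pi$-classes. Moreover, $R$ depends only on $D\cup\{j\}$, and by responsiveness it depends on some $\ell\in D\setminus\{i\}$.

The $\pi$-class of $\ell$ has at least $2k$ members outside $\{i,j\}$, while $|D\setminus\{i\}|\leq2k-1$. It therefore contains some $\ell'\notin D\cup\{j\}$. Swapping $\ell$ and $\ell'$ preserves $\pi$ and commutes with $\tau$, so it preserves $R$. But $R$ depends on $\ell$ and not on $\ell'$, a contradiction. Hence $D$ is empty and $\pi'=\pi$.

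For the second statement, take $i$ and $j$ in different classes, their transposition $\tau$, and outcomes $s\neq t$. Let $\omega$ have $s$ at $i$ and $t$ elsewhere, and let $\omega'$ have $t$ at $j$ and $s$ elsewhere. If responsiveness fails for $\tau$, then $\pi(\tau\omega)\pi(\omega')=\pi(\omega)\pi(\tau\omega')$. The four states lie in four different orbits of the within-class permutations. So this is a nontrivial polynomial equation on the invariant beliefs, and its solution set is null.

For the last statement, let $N=2k$, let $\pi$ be exchangeable, and take a non-constant $r:S\to(0,\infty)$. Put $w=\prod_{i\leq k}r(\omega_i)$, $w'=\prod_{i>k}r(\omega_i)^{-1}$ and $\pi'\propto\pi\prod_{i\leq2k}r(\omega_i)$. Both beliefs are exchangeable, hence responsive. They differ, although $w\pi\propto w'\pi'$.
\end{proof}

\section{Decision-theoretic foundations}\label{S:foundations}

For $g\in\Gamma$, let $c_g$ be the continuous version of $\log(d\nu_g/d\nu)$. The chain rule shows that $\Gamma$ is a group, and that
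\begin{equation}\label{EQ:cocycle}
c_{gg'}(\omega)=c_g(g'\omega)+c_{g'}(\omega).
\end{equation}
For a subgroup $G\subseteq\Gamma$, consider the following property:
\begin{itemize}
\item[$(*)$] For every $\varepsilon>0$ there is an $n$ such that $|c_g(\omega)|\leq\varepsilon$ whenever $g\in G$ and the states $\omega$ and $g\omega$ lie in the same $n$-cylinder.
\end{itemize}
The first lemma constructs the utility along a dense orbit. This device is standard in topological dynamics (Gottschalk and Hedlund, 1955; Liv\v{s}ic, 1972).

\begin{lemma}\label{L:construct}
If $G$ satisfies $(*)$ and carries each case to infinitely many others, then there is a continuous $w>0$ such that $\nu/w$ is $G$-invariant.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Take $\omega^*$ with a dense orbit (Lemma~\ref{L:Neumann}), and set $W(g\omega^*):=c_g(\omega^*)$. By (\ref{EQ:cocycle}),
\[
c_{g'}(\omega^*)-c_g(\omega^*)=c_{g'g^{-1}}(g\omega^*).
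\]
By $(*)$, the right side is at most $\varepsilon$ in absolute value when $g\omega^*$ and $g'\omega^*$ share an $n$-cylinder. So $W$ is well defined and uniformly continuous on the orbit, and it extends continuously to $\Omega$. The identity $c_g=W\circ g-W$ holds on the orbit, and hence everywhere. With $w=e^W$ we get $(\nu/w)_g=e^{c_g-W\circ g}\nu=\nu/w$.
\end{proof}

\begin{lemma}\label{L:rigid}
Let $G$ be the group of all relabelings that preserve each class of some partition of $\N$. If $G\subseteq\Gamma$, then $G$ satisfies $(*)$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Give $G$ the topology of pointwise convergence. As a closed subgroup of the permutation group of $\N$, it is completely metrizable. Let $U_n$ be the subgroup that fixes the cases $1,\dots,n$. The cosets $gU_n$ form a basis of the topology.

Fix $\varepsilon>0$ and a sequence $(\phi_m)$ that is uniformly dense in the continuous functions on $\Omega$. The sets $G_m=\{g\in G:\sup|c_g-\phi_m|\leq\varepsilon/3\}$ cover $G$. Each is closed. Indeed, $g\in G_m$ if and only if
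\[
e^{-\varepsilon/3}\int_Ce^{\phi_m}\,d\nu\leq\nu(gC)\leq e^{\varepsilon/3}\int_Ce^{\phi_m}\,d\nu
\]
for every cylinder $C$, and $gC$ depends on finitely many values of $g$. By Baire's theorem, some $G_m$ contains a coset $g_0U_n$. Increase $n$ so that $\phi_m$ varies by at most $\varepsilon/3$ on each $n$-cylinder. For $g\in U_n$ and every $\omega$, (\ref{EQ:cocycle}) gives
\begin{equation}\label{EQ:small}
|c_g(\omega)|=|c_{g_0g}(\omega)-c_{g_0}(g\omega)|\leq\tfrac{2\varepsilon}{3}+|\phi_m(\omega)-\phi_m(g\omega)|\leq\varepsilon.
\end{equation}

Now take any $g\in G$ and $\omega$ such that $\omega$ and $g\omega$ share an $n$-cylinder. The injection $i\mapsto g^{-1}(i)$ on $\{1,\dots,n\}$ preserves both the class of a case and its outcome at $\omega$. It therefore extends to a finitely supported permutation $\sigma$ that preserves both. Thus $\sigma\in G$, $\sigma\omega=\omega$ and $g\sigma\in U_n$. If $\sigma$ has order $d$, then (\ref{EQ:cocycle}) yields $d\,c_\sigma(\omega)=c_{\sigma^d}(\omega)=0$. Consequently $c_g(\omega)=c_{g\sigma}(\omega)$, and (\ref{EQ:small}) completes the proof.
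\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{T:axioms}}}]
A linear model represents $\succeq$ exactly when $\nu\propto w\pi$. In that case, $\Gamma$ is also the set of relabelings with fixed odds under $\pi$. So $\pi$ is not dogmatic exactly when $\Gamma$ is its group of symmetries.

(a) Suppose that the representation exists. Then $(A_1)$ is homogeneity. Also $\nu(gF)/\nu(F)=\int_Fw\circ g\,d\pi\big/\int_Fw\,d\pi$ for $g\in\Gamma$ and non-null $F$, so $(A_2)$ follows from the uniform continuity of $\log w$. Conversely, applying $(A_2)$ to cylinders $F$ that shrink to $\omega$ shows that $\Gamma$ satisfies $(*)$. By $(A_1)$ and Lemma~\ref{L:construct}, some tilt $\pi\propto\nu/w$ is $\Gamma$-invariant. It is homogeneous and not dogmatic.

(b) Suppose that the representation exists. Cases in the same reference class are peers, which gives $(B_1)$. A relabeling that sends each case to a peer agrees on any finite set with a product of transpositions of peers, and these are symmetries of $\pi$. So it preserves the probability of every cylinder, which gives $(B_2)$.

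Conversely, assume $(B_1)$ and $(B_2)$, and let $G$ be the group of relabelings that preserve each class of peers. By Lemmas~\ref{L:construct} and \ref{L:rigid}, some tilt $\pi\propto\nu/w$ is $G$-invariant, and is thus a reference-class belief. Every transposition with fixed odds swaps two peers, and so is a symmetry. By Lemma~\ref{L:swap}, $\pi$ is not dogmatic.

In both cases, the belief is unique by Theorem~\ref{T:exact}(a). Equation (\ref{EQ:recovery}) restates the $\Gamma$-invariance of $\nu/w$. The ratio of two solutions is continuous and $\Gamma$-invariant, hence constant by Lemma~\ref{L:Neumann}(b).
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Anscombe, F.J. and Aumann, R.J. (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34.
\item Borovi\v{c}ka, J., Hansen, L.P. and Scheinkman, J.A. (2016). Misspecified recovery. \emph{Journal of Finance} 71.
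\item Campbell, T., Syed, S., Yang, C.-Y., Jordan, M.I. and Broderick, T. (2023). Local exchangeability. \emph{Bernoulli} 29.
\item Chew, S.H. and Sagi, J.S. (2006). Event exchangeability: probabilistic sophistication without continuity or monotonicity. \emph{Econometrica} 74.
\item de Finetti, B. (1937). La pr\'evision: ses lois logiques, ses sources subjectives. \emph{Annales de l'Institut Henri Poincar\'e} 7.
\item de Finetti, B. (1938). Sur la condition d'\'equivalence partielle. \emph{Actualit\'es Scientifiques et Industrielles} 739.
\item Dr\`eze, J.H. (1987). \emph{Essays on Economic Decisions under Uncertainty}. Cambridge University Press.
\item Gottschalk, W.H. and Hedlund, G.A. (1955). \emph{Topological Dynamics}. American Mathematical Society.
\item Hill, B. (2019). A non-Bayesian theory of state-dependent utility. \emph{Econometrica} 87.
\item Kadane, J.B. and Winkler, R.L. (1988). Separating probability elicitation from utilities. \emph{Journal of the American Statistical Association} 83.
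\item Karni, E. (1999). Elicitation of subjective probabilities when preferences are state-dependent. \emph{International Economic Review} 40.
\item Karni, E. (2011). A theory of Bayesian decision making with action-dependent subjective probabilities. \emph{Economic Theory} 48.
\item Karni, E., Schmeidler, D. and Vind, K. (1983). On state dependent preferences and subjective probabilities. \emph{Econometrica} 51.
\item Liv\v{s}ic, A.N. (1972). Cohomology of dynamical systems. \emph{Mathematics of the USSR--Izvestiya} 6.
\item Lu, J. (2019). Bayesian identification: a theory for state-dependent utilities. \emph{American Economic Review} 109.
\item Machina, M.J. and Schmeidler, D. (1992). A more robust definition of subjective probability. \emph{Econometrica} 60.
\item Mononen, L. State dependent utility and ambiguity. Working Paper 738, Center for Mathematical Economics, Bielefeld University.
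\item Nessonov, N. (2018). Any nonsingular action of the full symmetric group is isomorphic to an action with invariant measure. arXiv:1811.05802.
\item Neumann, P.M. (1976). The structure of finitary permutation groups. \emph{Archiv der Mathematik} 27.
\item Ross, S. (2015). The recovery theorem. \emph{Journal of Finance} 70.
\item Rubin, H. (1987). A weak system of axioms for ``rational'' behavior and the nonseparability of utility from prior. \emph{Statistics \& Decisions} 5.
\item Savage, L.J. (1954). \emph{The Foundations of Statistics}. Wiley.
\item Schervish, M.J., Seidenfeld, T. and Kadane, J.B. (1990). State-dependent utilities. \emph{Journal of the American Statistical Association} 85.
\item Tsakas, E. (2022). Belief identification with state-dependent utilities. arXiv:2203.10505.
\item Tsakas, E. (2023). Belief identification by proxy. arXiv:2311.13394.
\end{list}
\end{small}

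\end{document}
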